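\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremain}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{The relaxation exponent of a qubit under Sturmian drives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the time-averaged state of a qubit relaxes when two gates are applied in Sturmian order. For every pair of gates whose commutator has eigenvalues $e^{\pm i\vartheta}$ with $0<\vartheta<\pi$, and for almost every slope, the decay exponent is exactly $\vartheta/\pi$. The proof uses a family of holomorphic forms on punctured tori whose leading coefficient at the puncture never vanishes. As applications, we compute the Lyapunov exponent of the Sturmian trace map at every point of its compact invariant spheres, and we show that for universal gates all higher moments converge polynomially, but never with an exponent larger than $1/2$.
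\end{abstract}

\tableofcontents

\section{Introduction}

A Sturmian drive is a quantum evolution in which two fixed gates are applied in the order dictated by an irrational rotation. Given $A,B\in U(2)$, an irrational \emph{slope} $\alpha\in(0,1)$ and a \emph{phase} $x\in\R$, put $G_n=B$ if $\lfloor x+n\alpha\rfloor>\lfloor x+(n-1)\alpha\rfloor$, and $G_n=A$ otherwise. After $n$ steps a state $\psi\in\C^2$ has become $U_n\psi$, where $U_n=G_n\cdots G_1$. These are the aperiodic drives of least symbolic complexity.

Two-level systems driven in this way have been studied since the 1980s \cite{Sutherland,LOS}. More recently, Pilatowsky-Cameo, Dag, Ho and Choi \cite{PDHC} introduced \emph{complete Hilbert-space ergodicity}, the property that every orbit equidistributes among all states. They established it for drives of Fibonacci type with generic gates (see also \cite{PMCH,PCH}). Numerically the convergence follows a power law, whose exponent for a qubit depends on the gates. To our knowledge this exponent had not been determined for any universal pair of gates. We address this problem for typical slopes.

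Write $P_\psi$ for the orthogonal projection onto a unit vector $\psi$. The distance to equilibrium of the $m$-th moment at time $T$ is
\begin{equation}
\Delta_m(T,x):=\sup_{\psi}\bigg\|\frac1T\sum_{n=0}^{T-1}P_{U_n\psi}^{\otimes m}-\int P_\phi^{\otimes m}\,d\phi\bigg\|_1 ,
\end{equation}
where $d\phi$ is the uniform probability measure on the unit sphere and $\|\cdot\|_1$ is the trace norm. Thus $\Delta_1$ is the largest length of a time-averaged Bloch vector. Define $\vartheta\in[0,\pi]$ by
\begin{equation}
\tr (ABA^{-1}B^{-1})=2\cos\vartheta .
\end{equation}
The values $0$ and $\pi$ occur exactly when the gates commute up to a scalar. For all other gates we have the following.

\begin{theoremain}
Let $A,B\in U(2)$ satisfy $0<\vartheta<\pi$. For Lebesgue almost every $\alpha$,
\[
\max_{1\le n\le T}\,n\,\Delta_1(n,x)=T^{\,1-\vartheta/\pi+o(1)}\qquad (T\to\infty),
\]
uniformly in $x$. In particular, for every $x$,
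\[
\limsup_{T\to\infty}\frac{\log\Delta_1(T,x)}{\log T}=-\frac{\vartheta}{\pi}.
\]
\end{theoremain}

No genericity is required of the gates. For the Hadamard gate and the $\pi/8$ gate, for instance, $2\cos\vartheta=1+1/\sqrt2$ and the exponent is $0.1744\ldots$ When $\vartheta>\pi/2$, the first moment decays faster than the rate $T^{-1/2}$ of independent sampling. This cannot happen for the higher moments. Call $(A,B)$ \emph{universal} if it generates a dense subgroup of $PU(2)\cong SO(3)$.

\begin{thm}\label{thm:higher}
Let $(A,B)$ be universal and let $m\ge2$. There is $\gamma=\gamma(\vartheta,m)>0$ such that, for almost every $\alpha$ and every $x$,
\[
-\frac12\le-\frac{\min\{\vartheta,\pi-\vartheta\}}{\pi}\le
\limsup_{T\to\infty}\frac{\log\Delta_m(T,x)}{\log T}\le-\gamma .
\]
In particular, every universal pair is completely Hilbert-space ergodic for almost every slope.
\end{thm}

These results have two limitations. First, they say nothing about a prescribed slope, such as the Fibonacci one. There the renormalization is a single area-preserving map, which can have elliptic islands \cite{Brown}, and we do not expect a formula in terms of $\vartheta$ alone. Second, the exponent is computed exactly only for $m=1$.

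\begin{question}
For universal gates and almost every slope, what is the decay exponent of $\Delta_m$ when $m\ge2$?
\end{question}

The Main Theorem is also a statement about the action of $GL(2,\Z)$ on the $SU(2)$-character variety of the punctured torus. The ergodic theory of this action was initiated by Goldman \cite{Goldman}. Expansion and stationary measures for its random walks are studied in \cite{Chung,CDM}, and related Lyapunov exponents in \cite{FGLM}. Theorem \ref{thm:trace} gives the exact exponent along typical continued fractions, at every point.

The link between ergodic sums and Hodge norms goes back to Zorich, Kontsevich and Forni \cite{Zorich,Kontsevich,Forni}. For sums twisted by scalar characters see \cite{BS,ForniTwisted}. If $A$ and $B$ generate a finite subgroup of $SO(3)$, our exponent is a Lyapunov exponent of a square-tiled surface, and it can be computed case by case by the methods of \cite{BM,EKZ}. The idea of reading off exponents from orders of vanishing at a singular point comes from the work of Chen--M\"oller and Yu--Zuo on non-varying strata \cite{CM,YZ}. For universal gates there is no algebraic curve on which to compute a degree. We replace that computation by an estimate that is uniform in the gates, so that no invariant measure on the space of gates is needed.

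Section \ref{sec:prelim} recalls Sturmian words and twisted cohomology. Section \ref{sec:renorm} compares the time averages with Hodge norms on the punctured tori $(\C\setminus\Lambda_\tau)/\Lambda_\tau$, where $\Lambda_\tau=\Z+\tau\Z$ and $\tau=\alpha+iT^{-2}$. Section \ref{sec:forms} contains the main construction, and the Main Theorem is proved in Section \ref{sec:proof}.

Here is a sketch of the argument. Put $\lambda=1-\vartheta/\pi$. Up to a scalar, each torus carries a single square-integrable holomorphic form $\omega(\tau)$ twisted by the gates. The elliptic involution forces it to have only one unbounded term at the puncture, namely $z^{\lambda-1}dz$, and Green's formula shows that this term controls the whole form. If its coefficient is normalized to be one, scaling gives $\|\omega(\tau)\|\approx T^{-\lambda}$. The Hodge norm of a real class $c$ is $\sqrt2\,|\langle c,\omega(\tau)\rangle|/\|\omega(\tau)\|$. The logarithm of the numerator is harmonic in $\tau$, and it is negligible along almost every vertical line. Hence the norm of $c$ grows like $T^\lambda$.

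Section \ref{sec:app} treats the trace map and proves the two bounds of Theorem \ref{thm:higher}.

\section{Preliminaries}\label{sec:prelim}

Scalars do not affect $\Delta_m$ or $\vartheta$, so we assume $A,B\in SU(2)$. Throughout, $0<\vartheta<\pi$ and
\[
\lambda:=1-\vartheta/\pi\in(0,1).
\]
Constants $C$, and those implicit in $\asymp$, depend only on $\vartheta$ and on the indices $j,m$ below.

\subsection{Sturmian words}

Let $\Gamma$ be the free group on $\ta,\tb$. Put $w_n=\tb$ if $\lfloor x+n\alpha\rfloor>\lfloor x+(n-1)\alpha\rfloor$, and $w_n=\ta$ otherwise. Let $\alpha=[0;n_1,n_2,\dots]$ have convergents $p_k/q_k$. The \emph{standard words} are
\begin{equation}\label{eq:standard}
s_{-1}=\tb,\qquad s_0=\ta,\qquad s_1=\ta^{n_1-1}\tb,\qquad s_{k+1}=s_k^{n_{k+1}}s_{k-1}\quad(k\ge1).
\end{equation}
For $k\ge0$ the word $s_k$ has $q_k$ letters, of which $p_k$ equal $\tb$, and $(s_k,s_{k-1})$ is a basis of $\Gamma$. The finite subwords of $w_1w_2\cdots$ are called \emph{factors}.

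\begin{thm}[{\cite{MH}, \cite[Chapter 2]{Lothaire}}]\label{thm:MH}
The set of factors does not depend on $x$ and contains every $s_k$. For $k\ge1$, each factor of length $q_{k+1}+2q_k$ contains all factors of length at most $q_k$.
\end{thm}

We call $\alpha$ \emph{regular} if $\frac1k\log q_k\to L:=\pi^2/(12\log2)$. By L\'evy's theorem almost every $\alpha$ is regular. For regular $\alpha$, both $k$ and $n_{k+1}$ are $q_k^{o(1)}$.

\subsection{Cocycles}

Let $V_j$ be the real irreducible representation of $SO(3)$ of dimension $2j+1$, so that $V_1=\mathfrak{su}(2)$. A rotation by the angle $\varphi$ has the eigenvalues $e^{il\varphi}$, $|l|\le j$, on $V_j\otimes\C$. Define $\hat\rho:\Gamma\to SU(2)$ by $\hat\rho(\ta)=A^{-1}$ and $\hat\rho(\tb)=B^{-1}$. Let $\rho$ be the resulting orthogonal action on $V=V_j$, where $j\ge1$.

A \emph{cocycle} is a map $c:\Gamma\to V$ with $c(gh)=c(g)+\rho(g)c(h)$. Its values on a basis can be prescribed freely. It defines an isometric action $g\cdot\xi=\rho(g)\xi+c(g)$ on $V$, and changing $c$ within its class in $H^1(\Gamma,V)$ amounts to changing the origin. A class is \emph{trivial on} $g$ if $g$ has a fixed point in this action.

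Put $K=\ta\tb\ta^{-1}\tb^{-1}$, so that $\tr\hat\rho(K)=2\cos\vartheta$. Let
\[
H\subset H^1(\Gamma,V)
\]
be the space of classes that are trivial on $K$.

\subsection{Punctured tori and Hodge norms}

Let $S=(\R^2\setminus\Z^2)/\Z^2$. We identify $\Gamma$ with $\pi_1(S)$, the generators being the horizontal and vertical loops through $(\frac12,\frac12)$. Then $K$ is a loop around the puncture, and $H$ is the image of the compactly supported cohomology of $S$ with coefficients in $V$. If $V$ has no nonzero $\Gamma$-invariant vector, then the Euler characteristic and Poincar\'e duality give
\begin{equation}\label{eq:dim}
\dim H^1(\Gamma,V)=\dim V,\qquad \dim H=\dim V-\dim\ker(\rho(K)-1).
\end{equation}
By Nielsen's theorem, every automorphism of $\Gamma$ is induced, up to an inner automorphism, by the corresponding linear map of $S$. In particular the commutator of any basis is conjugate to $K^{\pm1}$.

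For $\tau$ in the upper half-plane $\mathbb H$, write $y=\operatorname{Im}\tau$. Let $S_\tau$ be $S$ with the complex coordinate $z=\tau x_1+(\tau-1)x_2$. It is a flat punctured torus of area $y$, with period lattice $\Z+\tau\Z$. We write $z(g)$ for the period of $g\in\Gamma$. Thus $z(s_k)=q_k\tau-p_k$ for $k\ge0$.

By a \emph{form} we mean a $V\otimes\C$-valued $1$-form $\omega$ on the universal cover of $S$ such that $g^*\omega=\rho(g)\omega$ for all $g\in\Gamma$. Its pointwise norm descends to $S_\tau$, and $\|\omega\|$ denotes its $L^2$ norm. Let $\Omega_\tau$ be the space of square-integrable holomorphic forms. We use the Hodge decomposition for unitary local systems (see \cite{Zucker}).

\begin{thm}\label{thm:hodge}
The space of closed square-integrable forms on $S_\tau$ is the orthogonal sum
$\operatorname{cl}(dC_c^\infty)\oplus\Omega_\tau\oplus\overline{\Omega_\tau}$.
Passing to cohomology classes kills the first summand and identifies $\Omega_\tau\oplus\overline{\Omega_\tau}$ with $H\otimes\C$.
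\end{thm}

The \emph{Hodge norm} $\|c\|_\tau$ of $c\in H$ is the least $L^2$ norm of a closed form representing $c$. It is attained by the harmonic representative. The pairing $\langle c,c'\rangle=\int_S c\wedge c'$, formed with the scalar product of $V$ and extended bilinearly, is a symplectic form on $H$ that does not depend on $\tau$. It is related to the Hodge norm by the Hodge star. Hence $|\langle c,c'\rangle|\le\|c\|_\tau\|c'\|_\tau$, and all the Hodge norms define the same volume on $H$.

Let $d_{\mathbb H}$ be the hyperbolic distance of curvature $-1$. The identity map $S_\tau\to S_{\tau'}$ has dilatation $e^{d_{\mathbb H}(\tau,\tau')}$, and so, for $c\ne0$,
\begin{equation}\label{eq:lip}
\big|\log\|c\|_\tau-\log\|c\|_{\tau'}\big|\le\tfrac12 d_{\mathbb H}(\tau,\tau').
\end{equation}

\section{Renormalization of cocycles}\label{sec:renorm}

\subsection{Time averages}

For $V=V_j$, set
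\[
\Sigma^{(j)}_T(x):=\sum_{n=0}^{T-1}\rho(w_1\cdots w_n).
\]
Since $\hat\rho(w_1\cdots w_n)=U_n^{-1}$, this is the adjoint of the sum of the actions of $U_0,\dots,U_{T-1}$ on $V_j$. The operators $P_\psi^{\otimes m}$ span $\operatorname{End}(\operatorname{Sym}^m\C^2)=\bigoplus_{j=0}^mV_j\otimes\C$, and subtracting the mean removes the summand $j=0$. Therefore
\begin{equation}\label{eq:moments}
T\,\Delta_m(T,x)\asymp\max_{1\le j\le m}\big\|\Sigma_T^{(j)}(x)\big\|.
\end{equation}
For $\xi\in V$, let $c_\xi$ be the cocycle with $c_\xi(\ta)=c_\xi(\tb)=\xi$. Then
\begin{equation}\label{eq:sum}
\Sigma_T^{(j)}(x)\,\xi=c_\xi(w_1\cdots w_T).
\end{equation}

The next lemma is the usual decomposition of an orbit into towers, as in \cite{Zorich} and, for twisted sums, \cite[\S3.2]{RS}.

\begin{lemma}\label{lem:words}
Let $c$ be a cocycle.
\begin{itemize}
\item[(i)] Suppose that $\alpha$ is regular, $\beta>0$ and $|c(s_k)|\le q_k^{\beta+o(1)}$. Then $|c(w)|\le T^{\beta+o(1)}$ uniformly over all factors $w$ of length at most $T$.
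\item[(ii)] For all $x$ and all $k\ge1$,
\[
\max\{|c(s_k)|,|c(s_{k-1})|\}\le2\max_{n\le3q_{k+1}}|c(w_1\cdots w_n)|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $|c(gh)|\le|c(g)|+|c(h)|$ and $|c(g^{-1})|=|c(g)|$. By Theorem \ref{thm:MH}, both $s_k$ and $s_{k-1}$ occur among the first $3q_{k+1}$ letters. This gives (ii).

For (i), let $q_{k-1}<T\le q_k$. Since $q_{k+3}\ge q_{k+1}+2q_k$, the word $w$ occurs in $s_{k+3}$. So $w=g^{-1}h$, where $g$ and $h$ are prefixes of $s_{k+3}$. By induction on \eqref{eq:standard}, each such prefix is a product of at most $\sum_{l\le k+3}(n_l+1)=T^{o(1)}$ standard words of index at most $k+3$.
\end{proof}

The cocycles $c_\xi$ do not represent all classes, but they represent enough of them. Let $H_0\subset H$ consist of the classes that are trivial on $\ta^{-1}\tb$. Such a class has a representative with $c(\ta^{-1}\tb)=0$, that is, a representative of the form $c_\xi$.

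\begin{lemma}\label{lem:visible}
If $\omega\in\Omega_\tau$ and $\langle c,\omega\rangle=0$ for all $c\in H_0$, then $\omega=0$. In particular, $H_0\ne0$ whenever $H\neq0$.
\end{lemma}

\begin{proof}
Let $\sigma\subset S$ be a simple closed curve freely homotopic to $\ta^{-1}\tb$. Every real closed form with compact support in $S\setminus\sigma$ represents a class in $H_0$. By Poincar\'e duality on $S\setminus\sigma$, the form $\omega$ is exact there. Hence it is cohomologous to a form supported in an arbitrarily thin annulus around $\sigma$. The same applies to a disjoint parallel copy of $\sigma$. Therefore $\|\omega\|^2=|\langle\omega,\bar\omega\rangle|=0$.
\end{proof}

\subsection{Comparison of norms}

For a class $c\in H^1(\Gamma,V)$ and $k\ge0$, put
\[
|c|_k:=\min_{\xi\in V}\max\{|s_k\cdot\xi-\xi|,\ |s_{k-1}\cdot\xi-\xi|\}.
\]
This is a norm on $H^1(\Gamma,V)$. By \eqref{eq:standard}, the norms $|\cdot|_k$ and $|\cdot|_{k+1}$ differ by a factor of at most $n_{k+1}+1$. For a basis $(u,v)$ of $\Gamma$ we also put
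\[
\delta(u,v):=\min_{\xi\in V\otimes\C,\ |\xi|=1}\max\{|\rho(u)\xi-\xi|,\ |\rho(v)\xi-\xi|\}.
\]
Both quantities are unchanged when the basis is conjugated.

Two elements of $SU(2)$ that fix a common nonzero vector of $V_1$ commute. The pairs whose commutator has trace $2\cos\vartheta$ form a compact set, and none of them commutes. Consequently
\begin{equation}\label{eq:gap}
\delta(u,v)\ge\delta_0(\vartheta)>0\qquad\text{for $V=V_1$ and every basis $(u,v)$.}
\end{equation}

Set $\tau_k:=\alpha+iq_k^{-2}$. On $S_{\tau_k}$ we have
\begin{equation}\label{eq:periods}
|z(s_k)|,\ |z(s_{k-1})|\le\sqrt2/q_k=\sqrt{2y}.
\end{equation}

\begin{lemma}\label{lem:compare}
For $c\in H$ and $k\ge0$ we have $|c|_k\asymp\|c\|_{\tau_k}$.
\end{lemma}

\begin{proof}
Consider the linear map from the square torus to $S_{\tau_k}$ that sends the standard basis to the periods of $s_k$ and $s_{k-1}$. By \eqref{eq:periods} it has bounded dilatation. By Nielsen's theorem it therefore suffices to treat the square torus and the basis $(\ta,\tb)$, with constants that depend only on the eigenvalues of $\rho(K)$.

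By the mean value property, the harmonic representative of $c$ is bounded along the two generating loops by $C$ times its $L^2$ norm. Integrating along these loops gives one inequality.

Conversely, let $c$ be a cocycle with class in $H$ and with $|c(\ta)|,|c(\tb)|\le1$. Then $|c(K)|\le4$, so $K$ has a fixed point of norm at most $C$. This point defines a flat section, near the puncture, of the flat affine bundle associated with $c$. Cover the rest of $S$ by finitely many fixed discs, and on a fixed lift of each take the flat section $0$. Patch these sections with a fixed partition of unity. The differential of the result is a compactly supported closed form of norm at most $C$ that represents $c$.
\end{proof}

\section{A family of holomorphic forms}\label{sec:forms}

We treat two cases at once. Only the first is needed for the Main Theorem.
\begin{itemize}
\item[(I)] $V=V_1$. Here we put $\varepsilon=1$ and $\nu_*=\lambda$.
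\item[(II)] $V=V_2$, the gates are universal, and $\lambda<\frac12$. Here we put $\varepsilon=-1$ and $\nu_*=1-\lambda$.
\end{itemize}
In both cases $V$ has no nonzero invariant vector and $\ker(\rho(K)-1)$ is a line. By \eqref{eq:dim} and Theorem \ref{thm:hodge}, $\dim_\C\Omega_\tau$ is $1$ in case (I) and $2$ in case (II).

\subsection{The elliptic involution}

The map $z\mapsto-z$ fixes the base point of $S$ and inverts $\ta$ and $\tb$. The lifts of $\pm\mathrm{id}$ to the universal cover therefore form the group
\[
\Pi=\Gamma\rtimes\langle\iota\rangle=\langle\iota\rangle*\langle\ta\iota\rangle*\langle\tb\iota\rangle,
\]
a free product of three groups of order two. The element $\kappa=\ta\tb\iota$ satisfies $\kappa^2=K$.

Let $\tilde D$ be the component stabilized by $K$ of the preimage of a small disc about the puncture. Since $\kappa$ commutes with $K$, it preserves $\tilde D$, and it acts there by $\log z\mapsto\log z\pm\pi i$. We replace $\kappa$ by its inverse if necessary, so that the sign is positive. We choose the branch of $\log z$ on $\tilde D$ continuously in $\tau$.

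View $SU(2)$ as the group of unit quaternions. Let $J$ be a unit imaginary quaternion orthogonal to the imaginary parts of $A$ and $B$. Then $J^2=-1$, and conjugation by $J$ inverts $A$ and $B$. We extend $\rho$ to $\Pi$ by letting $\rho(\iota)$ be $\varepsilon$ times the action of $J$.

\begin{lemma}\label{lem:expansion}
Every $\omega\in\Omega_\tau$ has on $\tilde D$ an expansion
\begin{equation}\label{eq:expansion}
\omega=f\,dz,\qquad f=\sum_{\nu>0}\xi_\nu z^{\nu-1},\qquad \rho(\kappa)\xi_\nu=e^{i\pi\nu}\xi_\nu,
\end{equation}
whose terms are mutually orthogonal on circles $|z|=r$. The only possible exponents $\nu<1$ are $\lambda$ in case (I), and $1-2\lambda$ and $1-\lambda$ in case (II). The corresponding eigenspaces are lines.
\end{lemma}

\begin{proof}
We first compute the eigenvalues of $\rho(\kappa)$. We have $(\hat\rho(\ta\tb)J)^2=-\hat\rho(K)$, and this matrix has the eigenvalues $e^{\pm i\pi\lambda}$. Hence $\hat\rho(\ta\tb)J$ acts on $V_1$ as a rotation by the angle $\pi\lambda$. The eigenvalues of $\rho(\kappa)$ are therefore
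\[
1,\ e^{\pm i\pi\lambda}\quad\text{in case (I)},\qquad\qquad e^{i\pi(1+l\lambda)},\ |l|\le2,\quad\text{in case (II)}.
\]
They are simple, and in case (II) none of them equals $1$.

Next we show that every class in $H$ extends to $\Pi$. The restriction map $H^1(\Pi,V)\to H^1(\Gamma,V)$ is injective because $\Gamma$ has finite index. A cocycle on $\Pi$ is given by three arbitrary vectors in the $(-1)$-eigenspaces of the three generators. The quaternions $J$, $A^{-1}J$ and $B^{-1}J$ square to $-1$, so they act on $V_1$ as half-turns.

In case (I) each of these eigenspaces has dimension $2$. So $\dim H^1(\Pi,V)=6-3=3$, and restriction is onto by \eqref{eq:dim}. In case (II) each has dimension $3$, so $\dim H^1(\Pi,V)=9-5=4$. Since $\rho(\kappa)-1$ is invertible, all these classes are trivial on $\kappa$, and hence on $K$. They fill $H$, which has dimension $4$.

It follows that the involution $\omega\mapsto\rho(\iota)\iota^*\omega$ of $\Omega_\tau$ fixes every cohomology class. By Theorem \ref{thm:hodge} it is the identity. Hence $\kappa^*\omega=\rho(\kappa)\omega$.

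Decompose $\omega$ along the eigenspaces of $\rho(\kappa)$, which are mutually orthogonal. The component with eigenvalue $e^{i\pi\nu}$ is $z^{\nu-1}dz$ times a Laurent series in $z^2$. Square-integrability excludes the terms with $\nu\le0$.
\end{proof}

\subsection{Polar parts}

The terms of \eqref{eq:expansion} with $\nu<1$ form the \emph{polar part} of $\omega$. Fix a unit eigenvector $e$ of $\rho(\kappa)$ with eigenvalue $e^{i\pi\nu_*}$.

\begin{prop}\label{prop:key}
For each $\tau$ there is a unique $\omega(\tau)\in\Omega_\tau$ with polar part $e\,z^{\nu_*-1}dz$. If $(u,v)$ is a basis of $\Gamma$ with $|z(u)|,|z(v)|\le M\sqrt y$, then
\begin{equation}\label{eq:key}
C^{-1}M^{-1}\,y^{\nu_*/2}\le\|\omega(\tau)\|\le\frac{CM^4}{\delta(u,v)}\,y^{\nu_*/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\ell$ be the length of a shortest nonzero period. Since the area is $y$, we have $M\ge1$ and $\sqrt y/M\le\ell\le M\sqrt y$. Replace the coordinate $z$ by $z/\ell$. This does not change $L^2$ norms of forms. The disc $D_{1/2}$ of radius $\frac12$ about the puncture is now embedded. The area and the periods of $u$ and $v$ are now at most $M^2$.

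Expand an arbitrary $\omega=f\,dz\in\Omega_\tau$ in the new coordinate, and put $P^2=\sum_{\nu<1}|\xi_\nu|^2$. We claim that
\begin{equation}\label{eq:claim}
C^{-1}P\le\|\omega\|\le CM^3P/\delta(u,v).
\end{equation}
By orthogonality,
\begin{equation}\label{eq:parseval}
\int_{D_{1/4}}|f|^2=\sum_\nu\frac\pi\nu\,4^{-2\nu}|\xi_\nu|^2 .
\end{equation}
This gives the first inequality in \eqref{eq:claim}.

The function $|f|^2$ is well defined on $S$, and its Laplacian is $4|f'|^2$. Its mean over the circle $|z|=r$ is $\sum_\nu|\xi_\nu|^2r^{2\nu-2}$. Green's formula with $r=\frac18$ gives
\[
\int_{S\setminus D_r}|f'|^2=\pi\sum_\nu(1-\nu)|\xi_\nu|^2r^{2\nu-2}\le CP^2,
\]
because the terms with $\nu\ge1$ are not positive. By the mean value property, $|f'|\le CP$ outside $D_{1/4}$.

Let $o$ be the half-period point $(z(u)+z(v))/2$. It lies outside $D_{1/4}$. By Nielsen's theorem, the straight loops through $o$ with periods $z(u)$ and $z(v)$ represent $u$ and $v$, for a suitable lift $\tilde o$ of $o$. Replace each of their chords in $D_{1/4}$ by the shorter boundary arc. We obtain homotopic loops of length at most $CM^2$ that avoid $D_{1/4}$. Integrating $f'$ along them, we find
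\[
|\rho(u)f(\tilde o)-f(\tilde o)|\le CM^2P,\qquad |\rho(v)f(\tilde o)-f(\tilde o)|\le CM^2P .
\]
Hence $|f(\tilde o)|\le CM^2P/\delta(u,v)$.

Every point of $S\setminus D_{1/4}$ is joined to $o$, within that set, by a path of length at most $CM^2$. As $\delta(u,v)\le2$, the same bound on $|f|$ holds on all of $S\setminus D_{1/4}$. By \eqref{eq:parseval}, the integral of $|f|^2$ over $D_{1/4}$ is at most $C$ times its mean over the boundary circle. Since the area is at most $M^2$, this proves \eqref{eq:claim}.

In particular a form in $\Omega_\tau$ is determined by its polar part. By Lemma \ref{lem:expansion}, the space of possible polar parts has the same dimension as $\Omega_\tau$. So $\omega(\tau)$ exists and is unique. In the rescaled coordinate it has $P=\ell^{\nu_*}$, and \eqref{eq:key} follows from \eqref{eq:claim}.
\end{proof}

\begin{lemma}\label{lem:holo}
The class of $\omega(\tau)$ in $H\otimes\C$ depends holomorphically on $\tau$.
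\end{lemma}

\begin{proof}
Fix $\tau'\in\mathbb H$. Choose a smooth function $\chi$ of $\operatorname{Im}z$ that vanishes near $0$ and satisfies $\chi(z+\tau')=\chi(z)+1$. For $\tau$ near $\tau'$, the map $z\mapsto z+(\tau-\tau')\chi(z)$ is a diffeomorphism $S_{\tau'}\to S_\tau$ isotopic to the identity of $S$. It preserves the coordinate $z$ near the puncture. Its Beltrami coefficient $\mu_\tau$ is small and holomorphic in $\tau$, and it vanishes near the puncture.

On $S_{\tau'}$, the square-integrable $(0,1)$-forms split orthogonally as $\operatorname{cl}(\bar\partial C_c^\infty)\oplus\overline{\Omega_{\tau'}}$. Let $\mathcal B$ be the Beurling transform, which sends $\bar\partial g$ to $\partial g$ and vanishes on $\overline{\Omega_{\tau'}}$. Then $\|\mathcal B\|\le1$, and $\beta+\mathcal B\beta$ is closed for every $\beta$. For $\omega\in\Omega_{\tau'}$, put $\phi_\tau=(1-\mathcal B\mu_\tau)^{-1}\omega$. The form
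\[
\phi_\tau+\mu_\tau\phi_\tau=\omega+\mathcal B\mu_\tau\phi_\tau+\mu_\tau\phi_\tau
\]
is closed, and it is of type $(1,0)$ for the complex structure pulled back from $S_\tau$. It is therefore the pull-back of an element of $\Omega_\tau$. As an element of $L^2$, it is holomorphic in $\tau$.

Letting $\omega$ run through a basis of $\Omega_{\tau'}$, we obtain a basis of $\Omega_\tau$ whose classes and polar coefficients are holomorphic in $\tau$. The matrix of polar coefficients is invertible by Proposition \ref{prop:key}, and the lemma follows.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

In this section $V=V_1$, so $\dim H=2$. The variance estimate below is modelled on the classical one for Bloch functions (see \cite{Makarov}).

\begin{prop}\label{prop:growth}
Let $c\in H\setminus\{0\}$, and put
\[
R(\tau):=\log\frac{\|c\|_\tau}{\|c\|_i}+\frac\lambda2\log y.
\]
There is a constant $C$, depending only on $\vartheta$, such that
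\begin{equation}\label{eq:variance}
\int_0^1R(\alpha+ie^{-s})^2\,d\alpha\le C(1+s)\qquad(s\ge0).
\end{equation}
Consequently $|c|_k=q_k^{\lambda+o(1)}$ for almost every $\alpha$.
\end{prop}

\begin{proof}
Normalize $\|c\|_i=1$. The harmonic representative of $c$ on $S_\tau$ is $\zeta\omega(\tau)+\overline{\zeta\omega(\tau)}$ for some $\zeta\in\C$. Therefore
\begin{equation}\label{eq:norm}
\|c\|_\tau\,\|\omega(\tau)\|=\sqrt2\,|\langle c,\omega(\tau)\rangle| .
\end{equation}
So the function $\langle c,\omega(\tau)\rangle$, which is holomorphic by Lemma \ref{lem:holo}, has no zeros. Hence $h(\tau):=\log|\langle c,\omega(\tau)\rangle|$ is harmonic on $\mathbb H$.

Let $M(\tau)$ be the least $M$ for which a basis as in Proposition \ref{prop:key} exists, and put $E(\tau)=1+\log M(\tau)$. By \eqref{eq:gap}, \eqref{eq:key} and \eqref{eq:norm},
\begin{equation}\label{eq:hR}
|h-R|\le CE .
\end{equation}
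The function $E$ is $1$-Lipschitz for $d_{\mathbb H}$, and so is $R$, by \eqref{eq:lip}. Thus $h$ oscillates by at most $CE(\tau)$ on the Euclidean disc of radius $y/2$ about $\tau$. Since $h$ is harmonic,
\begin{equation}\label{eq:grad}
|\nabla h(\tau)|\le CE(\tau)/y .
\end{equation}

We claim that
\begin{equation}\label{eq:cusp}
\int_{-1}^2E(\alpha+iy)^2\,d\alpha\le C\qquad(0<y\le1).
\end{equation}
Suppose that $M(\alpha+iy)>N$, with $N$ large. A reduced basis of the lattice then contains a vector $q\tau-p$ of length at most $C\sqrt y/N$. This forces
\[
1\le|q|\le\frac{C}{N\sqrt y},\qquad \dist(q\alpha,\Z)\le\frac{C\sqrt y}{N}.
\]
Summing over $q$, we see that such $\alpha\in[-1,2]$ have measure at most $C/N^2$. This proves \eqref{eq:cusp}.

Let $\chi\ge0$ be smooth, supported in $(-1,2)$ and equal to $1$ on $[0,1]$. Put $I(y)=\int\chi(\alpha)h(\alpha+iy)^2\,d\alpha$. The Laplacian of $h^2$ is $2|\nabla h|^2$, so
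\[
I''(y)=\int\big(2\chi|\nabla h|^2-\chi''h^2\big)\,d\alpha .
\]
For $\alpha\in[-1,2]$ and $y\le1$ we have $|h|\le\log(1/y)+CE$. Together with \eqref{eq:grad} and \eqref{eq:cusp}, this gives $|I''(y)|\le Cy^{-2}$ and $|I(1)|+|I'(1)|\le C$. Integrating twice, we get $I(e^{-s})\le C(1+s)$. Now \eqref{eq:variance} follows from \eqref{eq:hR} and \eqref{eq:cusp}.

By Chebyshev's inequality, the set of $\alpha\in(0,1)$ with $|R(\alpha+ie^{-n^2})|>n^{7/4}$ has measure at most $Cn^{-3/2}$. The Borel--Cantelli lemma and the Lipschitz property of $R$ give $R(\alpha+ie^{-s})=o(s)$ for almost every $\alpha$. Take $s=2\log q_k$ and apply Lemma \ref{lem:compare}.
\end{proof}

It remains to pass from classes in $H$ to arbitrary cocycles.

\begin{prop}\label{prop:upper}
For almost every $\alpha$, every cocycle $c:\Gamma\to V_1$ satisfies $|c(s_k)|\le q_k^{\lambda+o(1)}$.
\end{prop}

\begin{proof}
Fix a basis of $H$. Let $\alpha$ be regular and such that the conclusion of Proposition \ref{prop:growth} holds for both basis vectors. Call one of them $c_+$.

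\emph{Classes in $H$.} These satisfy $|c|_k\le q_k^{\lambda+o(1)}$ by linearity. We also need a contracted class. By \cite[Proposition 1.3]{Ruelle}, if $Q_k\in SL(2,\R)$ satisfy $\log\|Q_k\|=o(k)$ and $\frac1k\log\|Q_k\cdots Q_1\|\to\beta>0$, then some nonzero vector has exponent $-\beta$. Apply this to the identity maps between consecutive Hodge norms $\|\cdot\|_{\tau_k}$. They preserve volume, and they have norm $e^{o(k)}$ by \eqref{eq:lip}. We obtain $c_-\in H$ with $|c_-|_k=q_k^{-\lambda+o(1)}$, which we normalize by $\langle c_+,c_-\rangle=1$.

Every $b\in H$ equals $\langle b,c_-\rangle c_++\langle c_+,b\rangle c_-$. Hence, uniformly in $b$ and in $l\le k$,
\begin{equation}\label{eq:two-times}
|b|_k\le C|b|_l\big(|c_-|_l\,|c_+|_k+|c_+|_l\,|c_-|_k\big)\le|b|_l\,q_k^{\lambda+o(1)} .
\end{equation}

\emph{Arbitrary classes.} Let $t(c)$ be the component of $c(K)$ along the axis of $\rho(K)$. This is a linear functional on $H^1(\Gamma,V)$ with kernel $H$. Its absolute value is the translation length of $K$, and hence that of the commutator of any basis $(u,v)$. As a function of $(c(u),c(v))$, this length is a seminorm. It is nonzero by \eqref{eq:dim}, and it depends continuously on $(\hat\rho(u),\hat\rho(v))$.

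By compactness there are classes $d_k$ with $t(d_k)=1$ and $|d_k|_k\le C$. The differences $b_l=d_l-d_{l+1}$ lie in $H$ and satisfy $|b_l|_l\le Cn_{l+1}$. From $d_0=d_k+\sum_{l<k}b_l$ and \eqref{eq:two-times} we get $|d_0|_k\le q_k^{\lambda+o(1)}$. Since $d_0$ and $H$ span $H^1(\Gamma,V)$, the same bound holds for every class.

\emph{Cocycles.} Let $c$ be a cocycle, and let $\xi_k$ attain the minimum in the definition of $|c|_k$. Each of $s_{k+1}$ and $s_k$ moves $\xi_k$ by at most $(n_{k+1}+1)|c|_k$, and moves $\xi_{k+1}$ by at most $|c|_{k+1}$. By \eqref{eq:gap},
\[
\delta_0\,|\xi_{k+1}-\xi_k|\le(n_{k+1}+1)|c|_k+|c|_{k+1}.
\]
Summing, we get $|\xi_k|\le q_k^{\lambda+o(1)}$. Finally, $|c(s_k)|\le|c|_k+2|\xi_k|$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Apply Proposition \ref{prop:upper} and Lemma \ref{lem:words}(i) to the cocycles $c_\xi$, with $\xi$ in a basis of $V_1$. By \eqref{eq:sum}, for almost every $\alpha$ and uniformly in $x$,
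\[
\max_{n\le T}\big\|\Sigma^{(1)}_n(x)\big\|\le T^{\lambda+o(1)} .
\]
By Lemma \ref{lem:visible}, some $c_\xi$ represents a nonzero class in $H$. Lemma \ref{lem:words}(ii) and Proposition \ref{prop:growth} give, for almost every $\alpha$ and uniformly in $x$,
\[
2|\xi|\max_{n\le3q_{k+1}}\big\|\Sigma^{(1)}_n(x)\big\|\ge|c_\xi|_k=q_k^{\lambda+o(1)} .
\]
If $\alpha$ is regular and $3q_{k+1}\le T<3q_{k+2}$, then $q_k=T^{1+o(1)}$. The first assertion now follows from \eqref{eq:moments}. It implies the second because $\lambda>0$.
\end{proof}

\begin{rmk}
If the gates generate the subgroup $S_3$ of $SO(3)$, then $\vartheta=2\pi/3$ and $\lambda=1/3$. If they generate $A_4$, then $\vartheta=\pi/2$ and $\lambda=1/2$. These are the known second Lyapunov exponents \cite{EKZ} of the corresponding square-tiled surfaces, with three squares in $\mathcal H(2)$ and with four squares in $\mathcal H(1,1)$.
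\end{rmk}

\section{Applications}\label{sec:app}

\subsection{The Lyapunov exponent of the trace map}

The map $(U,W)\mapsto(\tr U,\tr W,\tr UW)$ identifies the conjugacy classes of pairs in $SU(2)$ with commutator trace $2\cos\vartheta$ with the smooth sphere
\[
X=\{(t_1,t_2,t_3)\in[-2,2]^3:\ t_1^2+t_2^2+t_3^2-t_1t_2t_3-2=2\cos\vartheta\}.
\]
The tangent space at the class of $\hat\rho$ is the space $H$ for $V=V_1$ (see \cite{Goldman}). Fix a Riemannian metric on $X$ of diameter at most one.

Let $\Psi_n$ be the polynomial diffeomorphism of $X$ induced by $(U,W)\mapsto(U^nW,U)$. The \emph{trace maps} of slope $\alpha$ are
\[
\Phi_k=\Psi_{n_k}\circ\dots\circ\Psi_{n_2}\circ\Psi_{n_1-1}.
\]
Thus $\Phi_k$ sends the class of $\hat\rho$ to the class of $(\hat\rho(s_k),\hat\rho(s_{k-1}))$.

\begin{thm}\label{thm:trace}
For every point of $X$, every unit tangent vector $c$ at that point, and almost every $\alpha$,
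\[
\lim_{k\to\infty}\frac1k\log\|D\Phi_k\,c\|=\frac{\pi(\pi-\vartheta)}{12\log2}.
\]
The convergence also holds in $L^1(d\alpha)$, uniformly over the unit tangent bundle of $X$.
\end{thm}

\begin{proof}
By compactness, $|\cdot|_0$ is uniformly equivalent to the Riemannian norm. Hence $\|D\Phi_kc\|\asymp|c|_k$, and Lemma \ref{lem:compare} gives
\[
\log\|D\Phi_kc\|=\lambda\log q_k+R(\tau_k)+O(1).
\]
The stated limit equals $\lambda L$, so the first assertion follows from Proposition \ref{prop:growth}.

Since $\log q_k\le\sum_{l\le k}\log(n_l+1)$, the functions $\frac1k\log q_k$ are bounded in $L^2$. They therefore converge to $L$ in $L^1$. Moreover,
\[
|R(\tau_k)|\le|R(\alpha+ie^{-2Lk})|+2|\log q_k-Lk|.
\]
The second assertion now follows from \eqref{eq:variance}.
\end{proof}

\subsection{Polynomial convergence of all moments}

Let $\mathcal F\subset X$ be the set of classes of pairs that are not universal. It is invariant under every $\Psi_n$, and it is finite. Indeed, such a pair either generates one of the three binary polyhedral groups or lies in the normalizer of a maximal torus. In the second case two of the three traces vanish, which leaves six points of $X$.

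Suppose from now on that $(A,B)$ is universal, and put
\[
Y_k:=-\log\dist(\Phi_k(\hat\rho),\mathcal F)\in[0,\infty).
\]
The next lemma says that $\mathcal F$ repels. Its proof is a drift argument of the kind used in \cite{EM,Chung}.

\begin{lemma}\label{lem:drift}
There are constants $Y_*$, $\eta>0$ and an integer $r\ge4$, depending only on $\vartheta$, such that for almost every $\alpha$:
\begin{itemize}
\item[(i)] $Y_k=o(k)$;
\item[(ii)] the integers $k\equiv1\pmod r$ with $Y_k\le Y_*$ and $n_{k+1}=\dots=n_{k+4}=1$ have lower density at least $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\alpha$ uniformly distributed, and let $\mathbb E_k$ be the conditional expectation given $n_1,\dots,n_k$. The conditional law of $[0;n_{k+1},n_{k+2},\dots]$ has density between $\frac12$ and $2$.

For $n\ge1$, the maps $\Psi_n^{\pm1}$ are $Cn$-Lipschitz, as one sees with the norms $|\cdot|_0$. Hence
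\begin{equation}\label{eq:increments}
|Y_{k+1}-Y_k|\le\log(Cn_{k+1}).
\end{equation}
In particular the increments have bounded conditional second moments.

Write $\Psi=\Psi_{n_{k+r}}\circ\dots\circ\Psi_{n_{k+1}}$. This is the $r$-th trace map of the slope $[0;n_{k+1},n_{k+2},\dots]$, precomposed with the fixed diffeomorphism induced by $(U,W)\mapsto(U,UW)$. By the uniform $L^1$ convergence in Theorem \ref{thm:trace}, we can choose $r\ge4$ so that $\mathbb E_k\log\|D\Psi\,c\|\ge2$ for every $k$ and every unit vector $c$.

Let $c$ be a unit vector at $p\in\mathcal F$. For fixed digits, and uniformly in $p$ and $c$,
\[
\dist\big(\Psi(\exp_p\epsilon c),\mathcal F\big)\sim\epsilon\,\|D\Psi\,c\|\qquad(\epsilon\to0).
\]
The Lipschitz bounds allow dominated convergence over the digits. So there is $Y_*$ such that
\[
\mathbb E_k(Y_{k+r}-Y_k)\le-1\qquad\text{whenever $k\ge1$ and $Y_k>Y_*$.}
\]

Put $Z_n=Y_{1+nr}$, and write $Z_n=Z_0+\mathcal M_n+\sum_{l<n}\beta_l$, where $\beta_l=\mathbb E_{1+lr}(Z_{l+1}-Z_l)$. Then $|\beta_l|\le C$, and $\beta_l\le-1$ whenever $Z_l>Y_*$. The martingale $\mathcal M_n$ has increments bounded in $L^2$, so $\mathcal M_n=o(n)$ almost surely.

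Comparing $Z_n$ with its value at the last index $l\le n$ for which $Z_l\le Y_*$, or with $Z_0$ if there is none, we get
\[
Z_n\le\max\{Y_*,Z_0\}+C+2\max_{l\le n}|\mathcal M_l|=o(n).
\]
Together with \eqref{eq:increments}, this gives (i).

Since $Z_n\ge0$, the indices $l$ with $Z_l\le Y_*$ have lower density at least $1/(C+1)$. At each of them, the next four digits equal $1$ with conditional probability bounded below. A second application of the strong law for martingales gives (ii).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:higher}]
Let $V=V_j$ with $1\le j\le m$, and let $c$ be a cocycle. For $k\ge1$, put
\[
N_k=\max\{|c(s_k)|/q_k,\ |c(s_{k-1})|/q_{k-1}\}.
\]
By \eqref{eq:standard}, this sequence does not increase.

Let $k$ be as in Lemma \ref{lem:drift}(ii), and write $u=s_k$ and $v=s_{k-1}$. Then $s_{k+3}=uvuuv$ and $s_{k+4}=uvuuvuvu$. In each of these words, the first three occurrences of $u$ contribute
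\[
\big(1+\rho(uv)+\rho(uvu)\big)\,c(u)
\]
to the value of $c$. The operator in parentheses has norm $3$ only if $\rho(u)$ and $\rho(v)$ fix a common nonzero vector. This cannot happen off $\mathcal F$. By compactness, its norm is at most $3-\epsilon$ when $Y_k\le Y_*$, for some $\epsilon=\epsilon(\vartheta,j)>0$.

Since $q_{k+4}\le8q_k$, we obtain $N_{k+4}\le(1-\epsilon/8)N_k$. These indices $k$ have lower density at least $\eta$ and are at least $4$ apart. So for almost every $\alpha$ we have $|c(s_k)|\le q_k^{1-\gamma+o(1)}$, with $\gamma=\gamma(\vartheta,j)\in(0,1)$. We conclude by Lemma \ref{lem:words}(i), \eqref{eq:sum} and \eqref{eq:moments}.
\end{proof}

\subsection{The square-root barrier}

We use the Luzin--Privalov uniqueness theorem \cite[Chapter III]{Koosis}: a holomorphic function on $\mathbb H$ with nontangential limit zero on a subset of $\R$ of positive measure vanishes identically.

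\begin{proof}[Proof of the lower bound in Theorem \ref{thm:higher}]
If $\vartheta\le\pi/2$, the bound follows from the Main Theorem and \eqref{eq:moments}. So let $\vartheta>\pi/2$ and $V=V_2$. This is case (II) of Section \ref{sec:forms}. By \eqref{eq:moments}, it suffices to show that for almost every $\alpha$ and every $x$,
\begin{equation}\label{eq:goal}
\limsup_{T\to\infty}\frac{\log\|\Sigma_T^{(2)}(x)\|}{\log T}\ge1-\lambda .
\end{equation}

Let $\mathcal E$ be the set of regular $\alpha$ that satisfy Lemma \ref{lem:drift}(i) and for which there is $\epsilon>0$ with
\[
|c|_k=O\big(q_k^{1-\lambda-\epsilon}\big)\qquad\text{for all } c\in H_0 .
\]
By Lemma \ref{lem:words}(ii) and \eqref{eq:sum}, the slopes for which \eqref{eq:goal} fails for some $x$ lie in $\mathcal E$, up to a null set. We show that $\mathcal E$ is null.

The quantity $\delta$ for $V_2$ defines a continuous semialgebraic function on $X$ that is positive off $\mathcal F$. By the \L ojasiewicz inequality, it is bounded below by a constant times a power of the distance to $\mathcal F$. Hence $\delta(s_k,s_{k-1})\ge q_k^{-o(1)}$ for $\alpha\in\mathcal E$.

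Let $\tau$ tend nontangentially to $\alpha\in\mathcal E$, and choose $k$ with $q_{k+1}^{-2}<y\le q_k^{-2}$. Then $d_{\mathbb H}(\tau,\tau_k)=o(k)$. By \eqref{eq:periods}, Proposition \ref{prop:key} applies to the basis $(s_k,s_{k-1})$ with $M=q_k^{o(1)}$. Using \eqref{eq:lip} and Lemma \ref{lem:compare}, we get for every $c\in H_0$
\[
|\langle c,\omega(\tau)\rangle|\le\|c\|_\tau\,\|\omega(\tau)\|\le q_k^{1-\lambda-\epsilon+o(1)}\,q_k^{-(1-\lambda)+o(1)}\longrightarrow0 .
\]
If $\mathcal E$ had positive measure, the holomorphic functions $\langle c,\omega(\tau)\rangle$ would vanish identically for all $c\in H_0$. Since $\omega(\tau)\ne0$, this contradicts Lemma \ref{lem:visible}.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{PMCH24}

\bibitem[BM10]{BM} I.~Bouw and M.~M\"oller. Teichm\"uller curves, triangle groups, and Lyapunov exponents. \emph{Ann. of Math.} 172 (2010).

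\bibitem[Bro98]{Brown} R.~J. Brown. Anosov mapping class actions on the $SU(2)$-representation variety of a punctured torus. \emph{Ergodic Theory Dynam. Systems} 18 (1998).

\bibitem[BS20]{BS} A.~Bufetov and B.~Solomyak. A spectral cocycle for substitution systems and translation flows. \emph{J. Anal. Math.} 141 (2020).

\bibitem[CDM24]{CDM} S.~Cantat, C.~Dupont and F.~Martin-Baillon. Dynamics on Markov surfaces: classification of stationary measures. Preprint, 2024.

\bibitem[CM12]{CM} D.~Chen and M.~M\"oller. Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus. \emph{Geom. Topol.} 16 (2012).

\bibitem[Chu20]{Chung} P.~N. Chung. Stationary measures and orbit closures of uniformly expanding random dynamical systems on surfaces. Preprint, 2020.

\bibitem[EKZ14]{EKZ} A.~Eskin, M.~Kontsevich and A.~Zorich. Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow. \emph{Publ. Math. IH\'ES} 120 (2014).

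\bibitem[EM04]{EM} A.~Eskin and G.~Margulis. Recurrence properties of random walks on finite volume homogeneous manifolds. In \emph{Random Walks and Geometry}, de Gruyter, 2004.

\bibitem[For02]{Forni} G.~Forni. Deviation of ergodic averages for area-preserving flows on surfaces of higher genus. \emph{Ann. of Math.} 155 (2002).

\bibitem[For22]{ForniTwisted} G.~Forni. Twisted translation flows and effective weak mixing. \emph{J. Eur. Math. Soc.} 24 (2022).

\bibitem[FGLM26]{FGLM} G.~Forni, W.~M. Goldman, S.~Lawton and C.~Matheus. Infinitesimal random dynamics of certain Veech groups on $SU(2)$-character varieties. arXiv:2605.11298.

\bibitem[Gol97]{Goldman} W.~M. Goldman. Ergodic theory on moduli spaces. \emph{Ann. of Math.} 146 (1997).

\bibitem[Kon97]{Kontsevich} M.~Kontsevich. Lyapunov exponents and Hodge theory. In \emph{The Mathematical Beauty of Physics}, World Scientific, 1997.

\bibitem[Koo98]{Koosis} P.~Koosis. \emph{Introduction to $H_p$ Spaces}. Second edition, Cambridge University Press, 1998.

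\bibitem[Lot02]{Lothaire} M.~Lothaire. \emph{Algebraic Combinatorics on Words}. Cambridge University Press, 2002.

\bibitem[LOS88]{LOS} J.~M. Luck, H.~Orland and U.~Smilansky. On the response of a two-level quantum system to a class of time-dependent quasiperiodic perturbations. \emph{J. Stat. Phys.} 53 (1988).

\bibitem[Mak85]{Makarov} N.~G. Makarov. On the distortion of boundary sets under conformal mappings. \emph{Proc. London Math. Soc.} 51 (1985).

\bibitem[MH40]{MH} M.~Morse and G.~A. Hedlund. Symbolic dynamics II. Sturmian trajectories. \emph{Amer. J. Math.} 62 (1940).

\bibitem[PCH25]{PCH} S.~Pilatowsky-Cameo, S.~Choi and W.~W. Ho. Critically slow Hilbert-space ergodicity in quantum morphic drives. arXiv:2502.06936.

\bibitem[PDHC23]{PDHC} S.~Pilatowsky-Cameo, C.~B. Dag, W.~W. Ho and S.~Choi. Complete Hilbert-space ergodicity in quantum dynamics of generalized Fibonacci drives. \emph{Phys. Rev. Lett.} 131 (2023). arXiv:2306.11792.

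\bibitem[PMCH24]{PMCH} S.~Pilatowsky-Cameo, I.~Marvian, S.~Choi and W.~W. Ho. Hilbert-space ergodicity in driven quantum systems: obstructions and designs. arXiv:2402.06720.

\bibitem[RS23]{RS} H.~Rajabzadeh and P.~Safaee. Nondegeneracy of the spectrum of the twisted cocycle for interval exchange transformations. arXiv:2309.05175.

\bibitem[Rue79]{Ruelle} D.~Ruelle. Ergodic theory of differentiable dynamical systems. \emph{Publ. Math. IH\'ES} 50 (1979).

\bibitem[Sut86]{Sutherland} B.~Sutherland. Simple system with quasiperiodic dynamics: a spin in a magnetic field. \emph{Phys. Rev. Lett.} 57 (1986).

\bibitem[YZ13]{YZ} F.~Yu and K.~Zuo. Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents. \emph{J. Mod. Dyn.} 7 (2013).

\bibitem[Zor97]{Zorich} A.~Zorich. Deviation for interval exchange transformations. \emph{Ergodic Theory Dynam. Systems} 17 (1997).

\bibitem[Zuc79]{Zucker} S.~Zucker. Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric. \emph{Ann. of Math.} 109 (1979).

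\end{thebibliography}

\end{document}
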